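\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\uu{\mathfrak u}
\newcommand\II{\mathcal I}
\newcommand\FF{\mathbb F}
\newcommand{\inprod}[1]{\langle #1\rangle}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{$G$-complete reducibility and Jordan blocks}
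\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semisimplicity theorems of Serre, Jantzen and Guralnick require the
characteristic $p$ to be large compared with the dimension, or the weights, of
a module. We show that only the unipotent elements of the acting group matter.
For instance:
(i) a closed subgroup of $\GL(V)$ without non-trivial normal unipotent
subgroups acts semisimply, whatever the dimension of $V$, if the Jordan blocks
of its unipotent elements have size at most $p-2$;
(ii) for $p>5$, Serre's tensor product theorem remains true when dimensions are
replaced by sizes of Jordan blocks.

More generally, for $p>5$ we prove Serre's equivalence between the $G$-complete
reducibility of a subgroup $H$ of a reductive group $G$ and its semisimplicity
on a $G$-module $V$, with his invariant $n(V)$ replaced by one that involves
only the unipotent classes meeting $H$. The bounds are sharp.
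\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this paper $k$ is an algebraically closed field of characteristic $p>0$,
$G$ is a connected reductive group over $k$ with maximal torus $T$, and $H$ is a
closed subgroup of $G$, possibly finite. Serre \cite{serre2} calls $H$
\emph{$G$-completely reducible} ($G$-cr) if every parabolic subgroup containing
$H$ has a Levi subgroup containing $H$. For $G=\GL(V)$ this means that $H$ acts
semisimply on $V$.

All modules are rational and finite-dimensional. For a $G$-module $V$ we write
$\rho\colon G\to\GL(V)$ for the action, and $V$ is \emph{non-degenerate} if
$(\ker\rho)^\circ$ is a torus. For a weight $\lambda$ put
$n(\lambda)=\sum_{\alpha>0}\inprod{\lambda,\alpha^\vee}$, and let $n(V)$ be the
maximum of $n(\lambda)$ over the weights of $V$. The following two theorems are
the main general criteria for semisimplicity in characteristic $p$.

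\begin{thm}{\cite[Thm.\ 5.4]{serre2}}
\label{thm:serre}
Let $V$ be a $G$-module with $n(V)<p$. If $H$ is $G$-completely reducible, then
it acts semisimply on $V$. The converse holds if $V$ is non-degenerate.
\end{thm}

\begin{thm}{\cite[Thm.\ A]{guralnick}}
\label{thm:guralnick}
Let $H$ be a finite subgroup of $\GL(V)$ with no non-trivial normal
$p$-subgroup. If $\dim V\le p-2$, then $H$ acts semisimply on $V$.
\end{thm}

Theorem \ref{thm:serre} contains the tensor product theorem
\cite[Thm.\ 1]{serre0}: if $V_1,\dots,V_r$ are semisimple and
$\sum(\dim V_i-1)<p$, then $V_1\otimes\dots\otimes V_r$ is semisimple.
Theorem \ref{thm:guralnick} is the finite counterpart of Jantzen's theorem
\cite{jantzen0} that $G$-modules of dimension at most $p$ are semisimple.
Bate, Herpel, Martin and R\"ohrle extended Jantzen's theorem to all $G$-cr
subgroups \cite[Thm.\ 1.3]{BHMR}, and in \cite{BBLMR} the group $\GL(V)$ in their
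result is replaced by an arbitrary reductive group. Somewhat larger dimensions
are treated by McNinch \cite{mcninch1} and by Guralnick, Herzig and Tiep
\cite{GHT}. Deligne \cite{deligne} and Balaji, Deligne and Parameswaran
\cite{BDP} extended Serre's theorems to group schemes.

Each of these results bounds $p$ in terms of the module or the ambient group.
So none of them accounts for the oldest criterion, Maschke's theorem, which asks
nothing of $V$ and asks of $H$ only that it have no non-trivial unipotent
elements. Our purpose is to show that the two kinds of criteria are the extreme
cases of a single one.

Suppose that $p$ is good for $G$. For a unipotent element $u\in G$, let $\tau_u$
be the dominant cocharacter of $T\cap[G,G]$ given by the weighted Dynkin diagram
of $u$. Put
\[
n_u(\lambda)=\inprod{\lambda,\tau_u},\qquad
n_u(V)=\max_\lambda n_u(\lambda),\qquad
n_H(V)=\max_u n_u(V),
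\]
where $\lambda$ runs over the weights of $V$ and $u$ over the unipotent elements
of $H$. Then $n_H(V)\le n(V)$. Equality holds if $H$ contains a regular
unipotent element of $G$, whereas $n_H(V)=0$ in the situation of Maschke's
theorem. Here is our first main result.

\begin{thm}
\label{thm:local-serre}
Suppose that $p>5$, and let $V$ be a $G$-module with $n_H(V)<p$.
\begin{itemize}
\item[(i)] If $H$ is $G$-completely reducible, then it acts semisimply on $V$.
\item[(ii)] If $V$ is non-degenerate and $H$ acts semisimply on $V$, then $H$ is
$G$-completely reducible.
\end{itemize}
\end{thm}

The rank of $G$ and the dimension of $V$ may be arbitrarily large compared with
$p$. Write $b_u(V)$ for the size of the largest Jordan block of a unipotent
element $u$ on $V$, and $b_H(V)$ for the maximum of $b_u(V)$ over the unipotent
$u\in H$. For a product of general linear groups, Theorem \ref{thm:local-serre}
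gives a tensor product theorem in which dimensions do not appear.

\begin{cor}
\label{cor:tensor}
Suppose that $p>5$. Let $V_1,\dots,V_r$ be semisimple $H$-modules such that
$\sum_i(b_u(V_i)-1)<p$ for each unipotent $u\in H$. Then
$V_1\otimes\dots\otimes V_r$ is semisimple.
\end{cor}

Our second main result does the same for the theorems of Guralnick and Jantzen.

\begin{thm}
\label{thm:local-guralnick}
Let $H$ be a closed subgroup of $\GL(V)$ with no non-trivial normal unipotent
subgroup.
\begin{itemize}
\item[(i)] If $b_H(V)\le p-2$, then $H$ acts semisimply on $V$.
\item[(ii)] If $b_H(V)\le p-1$, $p>5$ and $(H:H^\circ)$ is prime to $p$, then $H$
acts semisimply on $V$.
\item[(iii)] Suppose that $H$ is finite, $b_H(V)=p-1$, and $p-1$ is not a power
of $2$. Then $H$ acts semisimply on $V$, unless it has a subnormal quasisimple
subgroup $S$ with Sylow $p$-subgroups of order $p$ such that the $S$-module $V$
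has a non-semisimple subquotient of dimension $p-1$.
\end{itemize}
\end{thm}

Thus, away from Fermat primes, a finite group as in Theorem
\ref{thm:guralnick} can fail to act semisimply for only two reasons. Either it
has a unipotent Jordan block of size at least $p$, or it involves one of the
examples which show that Theorem \ref{thm:guralnick} is sharp. For the algebraic
group $\SL_2$, the link between non-split extensions and Jordan blocks of size
$p$ was studied by Korhonen \cite[\S 5]{korhonen}.

Together, the two results give a criterion for an arbitrary reductive group in
terms of Jordan blocks alone.

\begin{thm}
\label{thm:equivalence}
Suppose that $p>5$ and that $b_H(V)\le p-2$ for some non-degenerate $G$-module
$V$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $H$ is $G$-completely reducible;
\item[(ii)] $H$ acts semisimply on $V$;
\item[(iii)] $H$ has no non-trivial normal unipotent subgroup.
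\end{itemize}
\end{thm}

The bounds on $n_H(V)$ and $b_H(V)$ cannot be improved; see Remarks
\ref{rem:sharp1} and \ref{rem:sharp2}. We do not know whether the hypothesis
$p>5$ can be weakened.

Serre proves Theorem \ref{thm:serre} by saturation, that is, by adjoining to $H$
a one-parameter subgroup through each unipotent element. The obstacle in our
setting is that the resulting group might contain much larger unipotent elements
than $H$ does, and then $n_H(V)$ would say nothing about it. We show in
Proposition \ref{prop:weyl} that, in every case where semisimplicity is in doubt,
$H$ already supplies a \emph{regular} unipotent element of the relevant simple
factor. This rests on Section \ref{sec:finite}, where, as in the proof of
Theorem \ref{thm:guralnick}, the classification of finite simple groups is used.
Theorem \ref{thm:guralnick} and the case $H=G$ of Theorem \ref{thm:serre} are
ingredients of our proofs.

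\section{Preliminaries}
\label{sec:prelims}

For a finite group $H$, we denote by $H^+$ the subgroup generated by its
$p$-elements and by $O_p(H)$ its largest normal $p$-subgroup. We use three
standard facts without comment.
\begin{itemize}
\item A module is semisimple for $H$ if and only if it is semisimple for a given
closed normal subgroup of finite index prime to $p$.
\item If commuting subgroups act semisimply, then so does their product.
\item $G$-complete reducibility is unaffected by isogenies and central tori, and
can be tested on the simple factors of $G$, \cite[Lem.\ 2.12]{BMR}.
\end{itemize}

If $u^p=1$, then the Clebsch--Gordan rule for a cyclic group of order $p$ gives
\begin{equation}
\label{eq:tensor}
b_u(V\otimes W)=\min\{p,\ b_u(V)+b_u(W)-1\}.
\end{equation}
Moreover, if $2a-1\le p$, then the tensor square of a Jordan block of size $a$
has blocks of sizes $1,3,\dots,2a-1$.

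The next lemma reduces our problems to finite groups.

\begin{lem}
\label{lem:finite}
Suppose that $H^\circ$ is reductive, and let $V$ be a $G$-module. Then some
finite subgroup $F$ of $H$ has the same submodules in $V$ as $H$, and lies in the
same parabolic and Levi subgroups of $G$ as $H$.
\end{lem}

\begin{proof}
By \cite[\S 3]{martin}, $H$ has an ascending chain of finite subgroups with dense
union. Embed $G$ in $\GL(W)$, and take a member $F$ of the chain that spans the
same subalgebra of $\End(V\oplus W)$ as $H$. Every parabolic or Levi subgroup of
$G$ is the intersection of $G$ with a subalgebra of $\End(W)$, so $F$ is as
required.
\end{proof}

We need a special case of Theorem B of Hall and Higman \cite{HH}.

\begin{thm}
\label{thm:HH}
Let $p$ be odd. Suppose that $u\in\GL(V)$ has order $p$ and normalizes, but does
not centralize, a finite $p'$-subgroup of $\GL(V)$. Then $b_u(V)\ge p-1$, and
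$b_u(V)=p$ unless $p-1$ is a power of $2$.
\end{thm}

For the rest of this section $p$ is good for $G$. The labels
$\inprod{\alpha,\tau_u}$ of the simple roots lie in $\{0,1,2\}$, and they all
equal $2$ if $u$ is regular. The cocharacter $\tau_u$ is conjugate to its
inverse. Some conjugate of $u$ lies in the product of the root groups $U_\alpha$
with $\inprod{\alpha,\tau_u}\ge2$, so that
\begin{equation}
\label{eq:bn}
b_u(V)\le n_u(V)+1 .
\end{equation}
Equality holds for the natural module of a classical group.

Put $x(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. For a
homomorphism $\psi\colon\SL_2\to G$, put $\tau_\psi(s)=\psi(\diag(s,s^{-1}))$,
and call $\psi$ \emph{good} if the weights of $\tau_\psi$ on $\Lie G$ are at most
$2p-2$. The following is due to Seitz \cite{seitz}; see also \cite{mcninch2} and
\cite{BBMR}.

\begin{thm}
\label{thm:seitz}
\begin{itemize}
\item[(i)] If $u\in G$ and $u^p=1$, then $u=\psi(x(1))$ for a good $\psi$. For any
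such $\psi$, the cocharacter $\tau_\psi$ is conjugate to $\tau_u$, and
$u^t:=\psi(x(t))$ depends only on $u$ and $t$.
\item[(ii)] Let $G$ be semisimple and simply connected. If $e\in\Lie G$ and
$e^{[p]}=0$, then $e$ is the derivative at $0$ of $\psi\circ x$ for a good $\psi$.
\end{itemize}
\end{thm}

In $\GL(V)$ one has $u^t=\sum_{i<p}\binom ti(u-1)^i=\exp(t\log u)$, where both
series are truncated below degree $p$. This is the only polynomial in $t$ of
degree less than $p$ that interpolates the integral powers of $u$. The next
lemma is well known; compare \cite[Lect.\ 4]{serre1}.

\begin{lem}
\label{lem:saturation}
Let $u\in G$ with $u^p=1$.
\begin{itemize}
\item[(i)] We have $n_u(V)<p$ if and only if $\rho(u^t)=\rho(u)^t$ for all $t$.
\item[(ii)] A parabolic or Levi subgroup containing $u$ contains every $u^t$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On an $\SL_2$-module with largest weight $n$, the polynomial $x(t)$ has
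degree exactly $n$. So $t\mapsto\rho(u^t)$ has degree $n_u(V)$, and the claim
follows by interpolation.

(ii) By uniqueness, $C_G(u)$ centralizes $u^t$. This deals with Levi subgroups,
which are centralizers of tori. For parabolic subgroups, we may assume that $G$
is semisimple and simply connected, and it suffices to treat the unipotent
radical $U$ of a Borel subgroup containing $u$. Let $\beta$ be a Springer
isomorphism from the unipotent variety of $G$ to the nilpotent cone. Then
$\beta(U)=\Lie U$, because these are the sets contracted to the base point by a
suitable cocharacter. Take $\psi$ as in Theorem \ref{thm:seitz}(i). The
coefficient of $t^j$ in $\beta(u^t)$ has $\tau_\psi$-weight $2j$, so
$\beta(u^t)$ has degree less than $p$. It lies in $\Lie U$ for $t\in\FF_p$, and
hence for all $t$.
\end{proof}

Finally, we recall Suprunenko's formula \cite[Thm.\ 1.1]{suprunenko}. It passes
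from simple to semisimple groups by \eqref{eq:tensor}. As usual, $L(\lambda)$ is
the simple module of highest weight $\lambda$.

\begin{thm}
\label{thm:suprunenko}
Let $G$ be semisimple and simply connected, and let $p>3$ be good for $G$. If
$u^p=1$ and $\lambda$ is restricted, then
$b_u(L(\lambda))=\min\{p,\ n_u(\lambda)+1\}$.
\end{thm}

\section{Finite groups with small Jordan blocks}
\label{sec:finite}

In this section $p\ge5$. We first determine the structure of the groups that
concern us.

\begin{prop}
\label{prop:structure}
Let $H\le\GL(V)$ be finite with $O_p(H)=1$. Suppose that $b_H(V)\le p-2$, or that
$b_H(V)=p-1$ and $p-1$ is not a power of $2$. Then $H^+$ is a central product of
quasisimple groups with centres of order prime to $p$. Each of them has Sylow
$p$-subgroups of order $p$, or is of Lie type in characteristic $p$.
\end{prop}

\begin{proof}
We may assume that $H=H^+$. There are no elements of order $p^2$ in $H$, and by
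Theorem \ref{thm:HH},
\begin{equation}
\label{eq:N}
\text{a $p$-element of $H$ centralizes every $p'$-subgroup of $H$ that it normalizes.}
\end{equation}
So normal $p'$-subgroups are central, and the Fitting subgroup is the $p'$-group
$Z(H)$. The generalized Fitting subgroup is therefore $F^*(H)=Z(H)E$, where $E$
is the product of the components. Each component has order divisible by $p$, and
$C_H(E)=Z(H)$. Let $S$ be a component and $\bar S=S/Z(S)$.

We use the following consequence of the Borel--Tits theorem,
\cite[Cor.\ 3.1.4]{GLS}. If $\bar S$ is of Lie type in characteristic $r$,
$\bar S\le D\le\Aut(\bar S)$, and $R\ne1$ is an $r$-subgroup of $\bar S$, then
\begin{equation}
\label{eq:BT}
F^*(N_D(R))\text{ is an $r$-group.}
\end{equation}
We count the Tits group among the sporadic groups.

Let $u\in H$ have order $p$. If $u$ did not normalize $S$, then the
$\inprod u$-conjugates of a Sylow $2$-subgroup of $S$ would generate a $2$-group
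violating \eqref{eq:N}. So $u$ normalizes $S$. Suppose that it induces an outer
automorphism of $\bar S$. As $p\ge5$, the group $\bar S$ is of Lie type, say in
characteristic $r$.

If $r\ne p$, then the Frattini argument gives a $p$-element
$v\in S\inprod u\setminus S$ normalizing a Sylow $r$-subgroup of $S$. By
\eqref{eq:N}, $v$ centralizes it. This contradicts \eqref{eq:BT} for
$D=\bar S\inprod v$. If $r=p$, then up to conjugacy in $\Aut(\bar S)$, the image
of $S\inprod u$ contains a field automorphism $\varphi$ of order $p$. For a
highest root element $y$ whose parameter has non-zero trace with respect to
$\inprod\varphi$, the product $y\varphi$ has order $p^2$. This is again a
contradiction. Hence $u$ acts on each component as an inner automorphism, so
$u\in EC_H(E)=EZ(H)$. It follows that $H=E$.

Now suppose that $p^2$ divides $|\bar S|$ and that $\bar S$ is not of Lie type in
characteristic $p$. We find a $p$-element of $\bar S$ acting non-trivially on a
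$p'$-subgroup that it normalizes. As $Z(S)$ is a $p'$-group, this contradicts
\eqref{eq:N}. If $\bar S$ is alternating, then its degree is at least $2p$, and
it contains the subgroup $2^{p-1}{:}p$ of even permutations in $C_2\wr C_p$.

Next let $\bar S=\Gamma/Z(\Gamma)$, where $\Gamma$ is the fixed point group of a
Steinberg endomorphism of a simply connected simple algebraic group $K$ in
characteristic $r\ne p$. We claim that there is a non-central $c\in\Gamma$ of
order $p$ such that the connected reductive group $C_K(c)$ is not a torus. If $p$
divides $|Z(\Gamma)|$, then $\Gamma$ is special linear or special unitary of
degree at least $5$, and we take $c=\diag(\zeta,\zeta^{-1},1,\dots,1)$ with
$\zeta$ of order $p$. Otherwise $\Gamma$ has a subgroup $A\cong C_p\times C_p$
meeting $Z(\Gamma)$ trivially. Centralizers of semisimple elements of $K$ are
connected, so $A$ lies in a maximal torus. Any root has non-trivial kernel on
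$A$, and we take $c$ in this kernel. This proves the claim. Now $c$ centralizes a
non-trivial $r$-subgroup $R$ of $\bar S$. By \eqref{eq:BT}, $F^*(N_{\bar S}(R))$
is an $r$-group, and $c$ acts non-trivially on it.

Finally, the sporadic groups whose order is divisible by the square of a prime
$p\ge5$ are those on the right of the following inclusions, which are taken from
\cite{atlas}:
\begin{gather*}
2^{1+4}.A_5<J_2,\quad 2^4.S_6<HS,\quad 2^4.A_7<McL,\quad
2^6.3.S_6,\ 2^{1+6}.L_3(2)<He,\\
2.2^{4+6}.S_5<Ru,\quad 2^{1+6}.U_4(2)<Suz,\quad 4^3.L_3(2)<O'N,\quad
2^4.A_8<Co_3,\\
2^{10}.M_{22}<Co_2,\,Fi_{22},\quad 2^{11}.M_{23}<Fi_{23},\quad
2^{11}.M_{24}<Co_1,\,J_4,\,Fi_{24}',\\
2^6.U_4(2)<HN,\quad 3^5.M_{11}<Ly,\quad 2^5.L_5(2)<Th,\\
2^{1+22}.Co_2<B,\quad 2^{1+24}.Co_1<M,\quad 2.[2^8].5.4<{}^2F_4(2)'.
\end{gather*}
For each such $p$, a listed subgroup has an element of order $p$ acting
non-trivially on its largest normal $2$-subgroup (for $Ly$, its largest normal
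$3$-subgroup).
\end{proof}

Now let $S$ be quasisimple with $O_p(S)=1$ and with a Sylow $p$-subgroup
$P=\inprod u$ of order $p$. Write $N=N_S(P)=P\rtimes C$. For $1\le a\le p$, let
$J_a$ be the $N$-module $kP/(u-1)^akP$, with $C$ acting by conjugation. We recall
two facts from \cite[\S\S 5, 6, 10]{alperin}.
\begin{itemize}
\item The indecomposable $N$-modules are the modules $Y\otimes J_a$ with $Y$ a
simple $N/P$-module. They are uniserial, and are projective just when $a=p$.
\item A non-projective indecomposable $S$-module restricts to $N$ as the sum of
one non-projective indecomposable module and a projective module.
\end{itemize}
In particular, an indecomposable $S$-module $M$ with $a=b_u(M)<p$ restricts to
$N$ as $Y\otimes J_a$, so all its Jordan blocks have the same size.

The counting argument in the next lemma goes back to Feit \cite{feit}. For a
detailed study of minimal polynomials in groups with cyclic Sylow subgroups, see
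\cite{zalesskii}.

\begin{lem}
\label{lem:cyclic}
Let $M$ be a simple $S$-module and $a=b_u(M)$. Suppose that $2a-1<p$, or that
$2a-1=p>5$. Then $u$ has a single Jordan block on $M$.
\end{lem}

\begin{proof}
Write $M|_N=Y\otimes J_a$, and let $s$ be the length of the semisimple $N$-module
$\End(Y)$. Suppose that $\dim Y>1$, so that $s\ge2$. For each
$j\in\{1,3,\dots,2a-1\}$, the $N$-module $\End(M)$ has exactly $s$ indecomposable
summands with blocks of size $j$, and there are no others.

Decompose $\End(M)$ into indecomposable $S$-modules. Exactly $s$ of these have a
block of size $1$. If one of them has no projective $N$-summand, then $P$ acts
trivially on it, so it is the trivial $S$-module. By Schur's lemma this happens
at most once. So these $s$ modules account for at least $s-1$ indecomposable
projective $N$-summands. If $2a-1<p$ there are none, and we have a contradiction.
This proves the first case.

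If $2a-1=p>5$, then at most one projective $N$-summand is left over. So one of
the $s$ indecomposable $S$-summands with a block of size $3$ has all its blocks
of size $3$. As $S$ is perfect, it has a non-trivial composition factor $M'$. By
the first case, $u$ has a single Jordan block on $M'$. Thus the $p'$-group
$C_C(P)$ acts on $M'$ by scalars, and so is central in $S$. Since $C/C_C(P)$ is
cyclic, $C$ is abelian. This contradicts $\dim Y>1$.
\end{proof}

\begin{cor}
\label{cor:cyclic}
Let $E$ be a non-split extension of two simple $S$-modules. If $b_u(E)<p$, then
$\dim E=b_u(E)=p-1$.
\end{cor}

\begin{proof}
We have $E|_N=Y\otimes J_b$ with $b=b_u(E)$. This module is uniserial, so $u$ has
$\dim Y$ blocks on each of the two composition factors, of sizes $a$ and $b-a$,
say. One of these sizes is at most $(p-1)/2$. Lemma \ref{lem:cyclic} gives
$\dim Y=1$, so $\dim E=b$. By Theorem \ref{thm:guralnick}, $\dim E\ge p-1$.
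\end{proof}

\section{Proof of Theorem \ref{thm:local-guralnick}}
\label{sec:lie}

It remains to treat groups of Lie type. Let $S$ be quasisimple of Lie type in
characteristic $p\ge5$, with no elements of order $p^2$. By restriction of
scalars, $S$ is a central quotient of $K(\FF_p)$, where $K$ is a simply connected
semisimple $\FF_p$-group whose simple factors, $f$ in number, are permuted
cyclically by Frobenius. The group $K(\FF_p)$ contains a regular unipotent element
of $K$. This element has order $p$, so $p$ is at least the Coxeter number $h$ of
the simple factors, cf.\ \cite{testerman}. In particular $p$ is good for $K$.

By Steinberg's theorems, every simple $S$-module $M$ comes from a restricted
simple $K$-module $L(\lambda)$. Theorem \ref{thm:suprunenko}, applied to a regular
element, shows that
\begin{equation}
\label{eq:low}
b_S(M)<p\quad\Longrightarrow\quad n(\lambda)\le b_S(M)-1\le p-2 .
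\end{equation}

In this section $B=TU$ is a Borel subgroup of $K$, with $T$ and $U$ defined over
$\FF_p$, and $\uu=\Lie U$. As $p\ge5$, the simple root vectors $e_\alpha$ generate
$\uu$. As $p\ge h$, there is a $B$-equivariant $\FF_p$-isomorphism
$\exp\colon\uu\to U$, with inverse $\log$, where $\uu$ carries the
Campbell--Hausdorff group law. On a module $L(\lambda)$ with $n(\lambda)<p$, the
element $\exp y$ acts as the truncated exponential of $y$. For these facts see
\cite{serre1} and \cite{BDP}.

In the next proof we compare weights of $T$ with characters of $T(\FF_p)$, in the
manner of \cite{CPSK}. The use of logarithms follows Nori \cite{nori}.

\begin{prop}
\label{prop:lie}
Let $S$ be as above, with $|S|$ divisible by $p^2$. Let $V$ be an $S$-module with
$b_S(V)<p$, and with $b_S(V)\le3$ if $p=5$. Then $V$ is semisimple.
\end{prop}

\begin{proof}
It is enough to split each subquotient of the form $0\to L'\to E\to L''\to0$ with
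$L'$ and $L''$ simple, and it is enough to do so over the Sylow subgroup
$U(\FF_p)$. As $S$ is perfect, we may assume that $L'$ and $L''$ are not both
trivial. By \eqref{eq:low}, they are $K$-modules with $n(L'),n(L'')\le p-2$.

Define a norm on the character group $X(T)$ by
$\|\mu\|=\sum_{\beta>0}|\inprod{\mu,\beta^\vee}|$. It is invariant under the Weyl
group and equals $n(\mu)$ for dominant $\mu$. We have $\|\mu\|\ge h-1$ for
$\mu\ne0$, and $\|\alpha\|\le2h-2$ for each root $\alpha$,
cf.\ \cite[\S 5.2]{serre2}. Frobenius acts on $X(T)$ as $p\sigma$ for a diagram
automorphism $\sigma$. The characters trivial on $T(\FF_p)$ are those of the form
$p\sigma\mu-\mu$, and
\begin{equation}
\label{eq:norm}
\|p\sigma\mu-\mu\|\ge(p-1)\|\mu\| .
\end{equation}

\smallskip
\emph{Step 1. If $h\ge3$ and a weight $\nu$ of $\Hom(L'',L')$ agrees with a root
$\alpha$ on $T(\FF_p)$, then $\nu=\alpha$.}

Otherwise $\nu=\alpha+p\sigma\mu-\mu$ with $\mu\neq0$, and so
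\[
2p-4\ \ge\ \|\nu\|\ \ge\ (p-1)\|\mu\|-\|\alpha\|\ \ge\ (p-3)(h-1).
\]
If $p>5$, this forces $h=3$. If $p=5$, then $h=3$ as well, since
$h-1\le\max\{n(L'),n(L'')\}\le2$ by \eqref{eq:low}. So the simple factors have
type $A_2$, and all norms are even. Hence $n(L'),n(L'')\le p-3$ and
$\|\nu\|\le2p-6$. The last two inequalities above are therefore equalities. This
means that $\|\mu\|=2$, and that the norms of the three terms on the right of
$p\sigma\mu=\nu+\mu-\alpha$ add up to $\|p\sigma\mu\|$. So $\sigma\mu$ pairs
non-trivially with every coroot that $\alpha$ does. There are three such positive
coroots, which contradicts $\|\sigma\mu\|=2$.

\smallskip
Choose a $T(\FF_p)$-stable complement to $L'$ in $E$, and use it to let $T$ act on
$E\cong L'\oplus L''$. Let $I$ be the augmentation ideal of $kU(\FF_p)$, and let
$\II$ be its image in $\End(E)$.

\smallskip
\emph{Step 2. We have $\II^{p-1}=0$.}

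If $h=2$, then $U(\FF_p)$ is abelian. The map
$(u_1,\dots,u_{p-1})\mapsto\prod(u_i-1)$ to $\II^{p-1}/\II^p$ is symmetric and
multi-additive, and it vanishes on the diagonal by hypothesis. Since $(p-1)!$ is
invertible, it is zero. Thus $\II^{p-1}=\II^p$, and $\II$ is nilpotent, so
$\II^{p-1}=0$.

Let $h\ge3$. The map $u-1\mapsto\log u$ identifies $I/I^2$ with $\uu/[\uu,\uu]$.
For a simple root $\alpha$, write $e_\alpha=\sum c_j\log u_j$ with $c_j\in k$ and
$u_j\in U(\FF_p)$. Form the same combination of truncated logarithms in $I$, and
let $y_\alpha$ be its component in the $\alpha$-eigenspace of $T(\FF_p)$. The
$y_\alpha$ span $I/I^2$, so they generate the algebra $I$. Also $y_\alpha$ acts
as $e_\alpha$ on $L'$ and on $L''$. So it acts on $E$ as $e_\alpha+m_\alpha$,
where $m_\alpha\in\Hom(L'',L')$ has weight $\alpha$ for $T(\FF_p)$. By Step 1,
this operator has weight $\alpha$ for $T$. It therefore raises the value of $n$
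on weights by $2$. On $E$ these values lie between $-(p-2)$ and $p-2$, so
$\II^{p-1}=0$.

\smallskip
By Step 2, the truncated exponential identifies the group $1+\II$ with $\II$ under
the Campbell--Hausdorff law. By the Lazard correspondence \cite{lazard}, the
homomorphism $U(\FF_p)\to1+\II$ comes from a homomorphism of Lie rings
$\uu(\FF_p)\to\II$. Extend it $k$-linearly to $\theta\colon\uu\to\II$. Then
$\theta$ is $T(\FF_p)$-equivariant, it induces the given actions of $\uu$ on $L'$
and $L''$, and each $u\in U(\FF_p)$ acts on $E$ as $\exp\theta(\log u)$.

\smallskip
\emph{Step 3. The case $h\ge3$.}

Step 1 shows as before that $\theta(e_\alpha)$ has weight $\alpha$ for $T$. So
$\theta$ is $T$-equivariant, and $\exp\circ\,\theta\circ\log$ makes $E$ an
extension of $L''$ by $L'$ as $B$-modules. We have
$\Ext^1_B(L'',L')=\Ext^1_K(L'',L')$ by \cite[II.4.7]{jantzen1}, and this is zero by
Theorem \ref{thm:serre} for $H=G=K$. Hence $E$ splits over $U(\FF_p)$.

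\smallskip
\emph{Step 4. The case $h=2$.}

Here $K\cong(\SL_2)^f$ over $k$, and $f\ge2$ because $p^2$ divides $|S|$. Identify
$X(T)$ with $\mathbb Z^f$, so that $\|\mu\|=\sum|\mu_j|$ and
$(\sigma\mu)_j=\mu_{j-1}$, with indices taken modulo $f$. Let $x_1,\dots,x_f$ be
the images under $\theta$ of the simple root vectors. These operators commute.
Write $L'=L(a)$ and $L''=L(c)$. If $v$ is a lowest weight vector of $L'$, then the
vectors $x^rv=x_1^{r_1}\cdots x_f^{r_f}v$ with $0\le r_j\le a_j$ form a basis of
$L'$. Let $w\in E$ be any $T(\FF_p)$-eigenvector lifting a lowest weight vector of
$L''$, and put $z_i=x_i^{c_i+1}w\in L'$. We claim that $z_i\in x_i^{c_i+1}L'$.

Suppose instead that a basis vector $x^rv$ with $r_i\le c_i$ occurs in $z_i$.
Comparing weights, we see that the character $\gamma$ given by
\[
\gamma_i=2r_i-a_i-c_i-2,\qquad \gamma_j=2r_j-a_j+c_j\quad(j\ne i)
\]
is trivial on $T(\FF_p)$. Observe that $\gamma_i\le-2$, that $\gamma_j\ge-(p-2)$
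for $j\ne i$, and that $\|\gamma\|\le\|a\|+\|c\|+2\le2p-2$. By \eqref{eq:norm} we
have $\gamma_j=p\mu_{j-1}-\mu_j$ for all $j$, with $\|\mu\|\le2$. If
$\gamma_i>-p$, then $(\mu_{i-1},\mu_i)$ is $(0,2)$ or $(-1,-1)$. These give
$\gamma_{i+1}=2p$ and $\gamma_{i+1}\le-(p-1)$ respectively, and both are
impossible. So $\gamma_i\le-p$. Now $x_i^{a_i-r_i}z_i\ne0$, so $x_i^m\ne0$ for
\[
m=a_i+c_i+1-r_i=r_i-1-\gamma_i\ge p-1 .
\]
This contradicts Step 2, and the claim follows.

Suppose inductively that $z_1=\dots=z_{i-1}=0$. Then $z_i$ lies in the common
kernel $W\subseteq L'$ of the $x_j^{c_j+1}$ with $j<i$. The $x_j$ act on different
tensor factors of $L'$, so $W\cap x_i^{c_i+1}L'=x_i^{c_i+1}W$. We can therefore
subtract from $w$ a vector of $W$, in the same eigenspace of $T(\FF_p)$, so that
$z_i$ also becomes zero. In the end all $z_i$ vanish, and $k[x_1,\dots,x_f]w$ is a
$U(\FF_p)$-stable complement to $L'$.
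\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local-guralnick}]
For (i), note that $H^\circ$ is reductive, and take $F$ as in Lemma
\ref{lem:finite}. The group $H$ acts faithfully on the sum of the composition
factors of $V$. These factors are simple for $F$, so $O_p(F)=1$. Thus we may
assume that $H$ is finite. If $p\le3$, then $H$ is a $p'$-group and Maschke's
theorem applies.

We may now treat (i) and (iii) together, with $p\ge5$. Suppose that $V$ is not
semisimple. By Proposition \ref{prop:structure}, it is not semisimple for some
quasisimple factor $S$ of $H^+$. By Proposition \ref{prop:lie}, the Sylow
$p$-subgroups of $S$ have order $p$. Some $S$-subquotient $E$ of $V$ is a
non-split extension of two simple modules, and Corollary \ref{cor:cyclic} gives
$\dim E=b_S(E)=p-1$. This is excluded in (i), and is the exception stated in
(iii).

For (ii), it suffices to show that each simple factor of $H^\circ$ acts
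semisimply. For large enough $q>p$, the $\FF_q$-points of its simply connected
cover have the same submodules in $V$ as the factor itself. Proposition
\ref{prop:lie} applies to their image.
\end{proof}

\begin{cor}
\label{cor:H1}
If $H$ is as in Theorem \ref{thm:local-guralnick} and $b_H(V)\le p-3$, then
$H^1(H,V)=0$.
\end{cor}

\begin{proof}
An extension $E$ of the trivial module by $V$ is faithful and has
$b_H(E)\le p-2$. So it splits, by Theorem \ref{thm:local-guralnick}(i).
\end{proof}

\begin{rem}
\label{rem:sharp1}
Let $p\ge5$. The alternating group $A_p$ does not act semisimply on the
$(p-1)$-dimensional submodule of its permutation module. So the bounds in Theorem
\ref{thm:local-guralnick}(i) and Corollary \ref{cor:H1} are sharp. The bound in
Theorem \ref{thm:local-guralnick}(ii) is sharp too: the $p$th symmetric power of
the natural $\SL_2$-module is not semisimple, and its Jordan blocks have sizes $p$
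and $1$.

Fermat primes must be excluded in Theorem \ref{thm:local-guralnick}(iii). If
$p=2^n+1$, then the soluble group $2^{1+2n}_-{:}p$ has a faithful simple module of
dimension $p-1$. Its direct sum with a non-trivial two-dimensional module for the
quotient of order $p$ is a counterexample.
\end{rem}

\section{Proof of Theorem \ref{thm:local-serre}}
\label{sec:serre}

From now on $p>5$, so that $p$ is good for every reductive group. The following
proposition is the heart of the argument.

\begin{prop}
\label{prop:weyl}
Let $G$ be simple and simply connected. Let $H=H^+$ be a finite subgroup with no
elements of order $p^2$, and suppose that the $u^t$, for $u\in H$ unipotent and
$t\in k$, generate $G$. Let $\lambda$ be a dominant weight with $n_u(\lambda)<p$
for all unipotent $u\in H$. Then the Weyl module of highest weight $\lambda$ is
simple.
\end{prop}

\begin{proof}
Number the fundamental weights as in \cite{bourbaki}, and regard $B_2$ as $C_2$.
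Let $\omega$ be $\omega_4$, $\omega_7$, $\omega_8$ in types $F_4$, $E_7$, $E_8$
respectively, and $\omega_1$ in the other types. Let $\alpha$ be the corresponding
simple root, and put $\omega'=2\omega-\alpha$. Write $\mu\succeq\nu$ if
$\inprod{\mu,\tau}\ge\inprod{\nu,\tau}$ for every dominant cocharacter $\tau$ that
is conjugate to its inverse. The tables in \cite{bourbaki} show that
$2\omega_i\succeq\omega'$ for all $i$. They also show that
$\omega_i\succeq\omega'$, except possibly for the following $i$:
\[
\begin{array}{c|ccccccccc}
 & A_\ell & B_\ell & C_\ell & D_\ell & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\omega' & \omega_2 & \omega_2 & \omega_2 & \omega_2 & \omega_2 & \omega_3 &
\omega_3 & \omega_6 & \omega_7\\
i & 1,\ell & 1,\ell & 1 & 1,\ell-1,\ell & 1 & 1,4 & 1,2,6 & 1,2,7 & 1,8
\end{array}
\]
(In type $A_1$ we have $\omega'=0$.) The Weyl modules for these $\omega_i$ are
simple when $p>5$. For classical groups they are natural or minuscule modules, and
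for exceptional groups see \cite{luebeck}. Every other non-zero dominant weight is
$\succeq\omega'$. So we may assume that $\lambda\succeq\omega'$, which gives
\begin{equation}
\label{eq:half}
2n_u(\omega)-\inprod{\alpha,\tau_u}\le p-1
\quad\text{for all unipotent } u\in H.
\end{equation}

We show that $n_u(\lambda)=n(\lambda)$ for some unipotent $u\in H$. This suffices:
the Weyl module is then semisimple by Theorem \ref{thm:serre}, and it is
indecomposable.

Let $M=L(\omega)$, and let $\bar H$ and $\bar G$ be the images of $H$ and $G$ in
$\GL(M)$. By \eqref{eq:half}, we have $n_H(M)\le(p+1)/2\le p-3$. By Lemma
\ref{lem:saturation}(i), $\bar G$ is generated by the powers $v^t$, taken in
$\GL(M)$, of the unipotent $v\in\bar H$. Each $v^t$ is a polynomial in $v$, so $M$
is a simple $\bar H$-module, and $O_p(\bar H)=1$. Also $b_H(M)\le p-2$, by
\eqref{eq:bn}. So Proposition \ref{prop:structure} applies to $\bar H$.

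Suppose that $\bar H$ has more than one quasisimple factor. Then it is a central
product $S_1S_2$ of non-trivial perfect groups, $M=M_1\otimes M_2$, and each
unipotent $v\in\bar H$ has the form $v_1\otimes v_2$ with $v_i\in S_i$ unipotent.
By \eqref{eq:tensor}, $v_1^t\otimes v_2^t$ has degree less than $p$ in $t$, so it
equals $v^t$. Then $\bar G$ is a product of two commuting non-trivial connected
subgroups, which is absurd. Hence $\bar H$ is quasisimple.

Suppose that $\bar H$ is of Lie type in characteristic $p$, and take $K$, $U$ and
$\uu$ as in Section \ref{sec:lie}. By \eqref{eq:low}, $M$ is a $K$-module on which
$\exp(t\log v)$ acts as $v^t$ for $v\in U(\FF_p)$. These one-parameter subgroups
generate $U$, since their tangent vectors span $\uu$. The $K(\FF_p)$-conjugates of
$U$ generate $K$, and those of $U(\FF_p)$ contain all unipotent elements of
$K(\FF_p)$. So the image of $K$ in $\GL(M)$ is $\bar G$. As $K(\FF_p)$ contains a
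regular unipotent element of $K$, the group $H$ contains a regular unipotent
element $u$ of $G$, and $n_u(\lambda)=n(\lambda)$.

Finally, suppose that $\bar H$ has Sylow $p$-subgroups of order $p$, and let
$u\in H$ have order $p$. The Jordan blocks of $u$ on $M$ all have the same size
$a$; let $m$ be their number. A good $\SL_2$ through $u$ has weights less than $p$
on $M$. So it acts as the sum of $m$ copies of $L(a-1)$, and $n_u(\omega)=a-1$.
Suppose that $m>1$. The weight $\omega$ of $M$ has multiplicity one, and all other
weights are at most $\omega-\alpha$, so $\inprod{\alpha,\tau_u}=0$. Then
$2a-1\le p$ by \eqref{eq:half}, and Lemma \ref{lem:cyclic} gives $m=1$, a
contradiction. So $m=1$, and the weights of $\tau_u$ on $M$ are distinct and of
the same parity. Each simple root is a difference of two weights of $M$, so its
label is even and non-zero. Thus all labels equal $2$, and
$n_u(\lambda)=n(\lambda)$.
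\end{proof}

The following construction is due to Nori \cite{nori}.

\begin{defn}
\label{def:envelope}
Let $H\le\GL(V)$ be finite with no elements of order $p^2$. The \emph{envelope} of
$H$ is the closed connected subgroup of $\GL(V)$ generated by the $u^t$, for
$u\in H$ unipotent and $t\in k$.
\end{defn}

For $\dim V\le p$ the next result is a consequence of Jantzen's theorem;
cf.\ \cite[Thm.\ 5.3]{serre2} and \cite[\S 4]{BHMR}. We need it in all dimensions.

\begin{thm}
\label{thm:envelope}
Let $p>5$, and let $H\le\GL(V)$ be finite with no elements of order $p^2$. Then
$H$ acts semisimply on $V$ if and only if its envelope is reductive.
\end{thm}

\begin{proof}
We may assume that $H=H^+$. Then $H$ lies in its envelope, and the two groups have
the same submodules in $V$. If they act semisimply, then the envelope is
reductive. Conversely, suppose that the envelope is reductive. Being generated by
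unipotent elements, it is semisimple. Let $G$ be its simply connected cover, acting
on $V$ via $\rho$. We must show that $V$ is a semisimple $G$-module.

Let $v\in H$ be unipotent. A central isogeny is an isomorphism on maximal
connected unipotent subgroups, so $t\mapsto v^t$ lifts to a homomorphism
$\phi\colon\mathbb G_a\to G$. Put $u=\phi(1)$. We claim that $\phi(t)=u^t$.

Let $e$ be the derivative of $\phi$ at $0$. Then $e^{[p]}=0$, so we may choose
$\psi$ as in Theorem \ref{thm:seitz}(ii). Put $\tau=\tau_\psi$ and
$\phi'=\psi\circ x$. The vector $e$ has weight $2$ for $\tau$, and
$\rho(\phi(t))=\exp(t\,d\rho(e))$. Since $\rho$ is injective on unipotent elements,
it follows that $\tau(s)\phi(t)\tau(s)^{-1}=\phi(s^2t)$. The same identity holds
for $\phi'$. For $j\ge1$, let $U_j$ be the product of the root groups of
$\tau$-weight at least $j$, relative to a maximal torus containing the image of
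$\tau$. Both $\phi$ and $\phi'$ take values in $U_1$. Suppose that they agree
modulo $U_j$. Then $\phi(t)^{-1}\phi'(t)$ defines a homomorphism $\delta$ from
$\mathbb G_a$ to the vector group $U_j/U_{j+1}$, which is central in $U_1/U_{j+1}$,
and $\delta(s^2t)=s^j\delta(t)$. So $\delta=0$ unless $j/2$ is a power of $p$. If
$j=2$, then $\delta$ is linear with derivative zero. If $j\ge2p$, then $U_j=1$
because $\psi$ is good. So $\delta=0$ in all cases, and $\phi=\phi'$ by induction.
This proves the claim. By Lemma \ref{lem:saturation}(i), we get $n_u(V)<p$.

Let $\tilde H$ be the finite group generated by these lifts $u$. They are all of its
$p$-elements, and the $u^t$ generate $G$. Write $G=G_1\times\dots\times G_r$ with
$G_i$ simple. Good homomorphisms project to good homomorphisms, so the projection
of $\tilde H$ to $G_i$ satisfies the hypotheses of Proposition \ref{prop:weyl}. Let
$L(\lambda_1)\otimes\dots\otimes L(\lambda_r)$ be a composition factor of $V$. For
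unipotent $u=(u_1,\dots,u_r)\in\tilde H$ we have
$\sum n_{u_i}(\lambda_i)\le n_u(V)<p$, and each term is non-negative. So every
$G_i$-composition factor of $V$ is a simple Weyl module. There are no non-split
extensions between such modules, \cite[II.4.13]{jantzen1}. Hence each $G_i$ acts
semisimply, and so does $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local-serre}]
In (i) we may factor out the simple factors of $G$ that act trivially. So in both
parts $V$ is non-degenerate, and $\ker\rho$ is central. By \eqref{eq:bn}, every
unipotent $u\in H$ satisfies $u^p=1$. In both parts $H^\circ$ is reductive, so by
Lemma \ref{lem:finite} we may assume that $H$ is finite. Let $X$ be the closed
connected subgroup of $G$ generated by the $u^t$ with $u\in H$ unipotent. It is
normalized by $H$. By Lemma \ref{lem:saturation}(i), $\rho(X)$ is the envelope of
$\rho(H)$.

(i) By Lemma \ref{lem:saturation}(ii), $H$ and $HX$ lie in the same parabolic and
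Levi subgroups. So $HX$ is $G$-cr, and $X=(HX)^\circ$ is reductive,
\cite[Prop.\ 4.1]{serre2}. Now Theorem \ref{thm:envelope} shows that $H$ acts
semisimply on $V$.

(ii) By Theorem \ref{thm:envelope}, $\rho(X)$ is reductive, and hence so is $X$. We
pass to a central cover of $G$ and project to a simple factor. This leaves us with
a simple simply connected group $G$, a finite subgroup $H$ without elements of
order $p^2$ for which $X$ is reductive, and a dominant weight $\lambda\ne0$ with
$n_u(\lambda)<p$ for all unipotent $u\in H$. We must show that $H$ is $G$-cr.

If $G$ is classical, let $W$ be its natural module. Then $n_u(W)=b_u(W)-1<p$. If $G$
is exceptional, let $W=L(\mu)$, where $\mu$ is minimal among the non-zero dominant
weights with $\mu\le\lambda$. Then $n_u(W)\le n_u(\lambda)<p$. Here $\mu$ is
minuscule or the highest short root, so $W$ is either a non-trivial module of
least dimension or the adjoint module.

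In both cases, the image of $X$ in $\GL(W)$ is the envelope of the image of $H$. So
$H$ acts semisimply on $W$, by Theorem \ref{thm:envelope}. In type $A$ this says
that $H$ is $G$-cr. In the other types, the image of $G$ forms a reductive pair with
$\GL(W)$, that is, its Lie algebra is a $G$-module summand of $\End(W)$; see
\cite[\S 3]{BBLMR}. For a reductive pair, semisimplicity on $W$ implies
$G$-complete reducibility, \cite[Cor.\ 3.36]{BMR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
The image of $H$ in $G=\prod\GL(V_i)$ is $G$-cr, and its unipotent elements are
images of unipotent elements of $H$. For $V=\bigotimes V_i$ we have
$n_u(V)=\sum(b_u(V_i)-1)$. So Theorem \ref{thm:local-serre}(i) applies.
\end{proof}

\begin{exmp}
\label{ex:large}
Let $H=\SL_2(p^f)$ with $f<p$, and let $W$ be the tensor product of the $f$
Frobenius twists of the natural module. Then $W$ is simple of dimension $2^f$, while
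$b_H(W)=f+1$. For $G=\GL(W)$ and $V=W^{\otimes r}$ we get $n(V)=r(2^f-1)$, but
$n_H(V)=rf$. In the same way, Theorem \ref{thm:local-guralnick}(i) applies to
modules for quasisimple groups with composition factors of dimension $2^{p-3}$.
\end{exmp}

\begin{rem}
\label{rem:sharp2}
For $H=G=\SL_2$, the module $V=L(1)\otimes L(p-1)$ is not semisimple and has
$n_H(V)=p$. So the bounds in Theorem \ref{thm:local-serre}(i) and Corollary
\ref{cor:tensor} are sharp.

It is not enough to impose our hypotheses on a generating set of unipotent
elements. The group $\SL_p(\FF_p)$ is generated by transvections. For its natural
module $W$, a transvection $u$ has $n_u(W\otimes W^*)=2$ and
$b_u(W\otimes W^*)=3$, yet $W\otimes W^*$ is not semisimple.
\end{rem}

\section{Proof of Theorem \ref{thm:equivalence}}
\label{sec:jordan}

The invariant $n_H(V)$ grows under Frobenius twisting, whereas $b_H(V)$ does not.
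The same difficulty for $n(V)$ is met in \cite[\S 4]{BHMR} by means of Steinberg's
tensor product theorem, and we borrow that device.

\begin{prop}
\label{prop:twisted}
Suppose that $p>5$, and let $V$ be a semisimple $G$-module with $b_H(V)<p$. Then
assertions (i) and (ii) of Theorem \ref{thm:local-serre} hold.
\end{prop}

\begin{proof}
We may assume that $G=Z\times G'$, with $Z$ a torus and $G'$ semisimple and simply
connected. Let $F$ be a standard Frobenius endomorphism of $G'$ relative to $\FF_p$,
and define
\[
\iota\colon G\to\tilde G=Z\times(G')^{r+1},\qquad
(z,g)\mapsto(z,g,F(g),\dots,F^r(g)).
\]
For large $r$, Steinberg's tensor product theorem shows that $V$ is the pull-back of
a $\tilde G$-module $\tilde V$ with restricted composition factors. Delete from
$\tilde G$ the simple factors that act trivially. For unipotent $u\in\iota(H)$ we
have $b_u(\tilde V)<p$, so $u^p=1$, and Theorem \ref{thm:suprunenko} gives
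$n_u(\tilde V)<p$. Thus Theorem \ref{thm:local-serre} applies to
$\iota(H)\le\tilde G$.

Each simple factor of $\tilde G$ is the image of a simple factor of $G$ under an
isogeny. So $\iota(H)$ is $\tilde G$-cr if $H$ is $G$-cr. If $V$ is non-degenerate,
then every simple factor of $G$ occurs in this way, and the converse holds too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
That (i) implies (iii) is \cite[Prop.\ 4.1]{serre2}.

Assume (iii). As $\ker\rho$ is central, a normal unipotent subgroup of $\rho(H)$ has
nilpotent preimage in $H$. The unipotent elements of this preimage form a normal
subgroup of $H$, which must be trivial. So $\rho(H)$ has no non-trivial normal
unipotent subgroup, and Theorem \ref{thm:local-guralnick}(i) gives (ii).

Finally, assume (ii), and let $V'$ be the direct sum of the $G$-composition factors
of $V$. Then $V'$ is a non-degenerate semisimple $G$-module, and it is isomorphic to
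$V$ as an $H$-module. Proposition \ref{prop:twisted} gives (i).
\end{proof}

\end{document}
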